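# Point Identification in Difference-in-Differences with Sample Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study difference-in-differences (DiD) when the chance of observing an outcome depends both on that outcome and on an unobserved fixed effect. The log-odds of being observed are the sum of the fixed effect and an unknown function of the outcome. We show that this fixed effect can be eliminated exactly, although the regressor is missing whenever the unit is. In the two-way fixed effects model with moving-average errors of unknown distribution, the overall average treatment effect on the treated (ATT) is then point identified from a fixed number of periods, provided that selection does depend on the outcome. The result allows staggered adoption and heterogeneous effects. It uses no instrument, monotonicity, ignorability or identification at infinity. Without an outcome model, we characterize when the selection function is identified and obtain a closed-form weighted ATT, as well as bounds on the overall ATT that contract exponentially in the length of the panel.

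## 1 Introduction

Panels lose observations for two reasons. Some people are persistently less likely to work or to answer a survey. Any given person is also more likely to be missing when the outcome is unusually low or high. The first reason is a fixed effect, which may also drive treatment. The second is selection on a value that the researcher never sees.

Rathnayake, Negi, Bartalotti and Zhao (2024), henceforth RNBZ, show that conventional DiD is generally biased under endogenous selection. They adapt the trimming argument of Lee (2009) to bound the effect for always-observed units. The usual target of a DiD study, however, is the overall ATT, and their bounds for it depend on the assumed support of the outcome. In their job-training application the interval runs from −\$13,564 to \$15,414. This paper asks whether the panel itself can determine the overall ATT.

Our first contribution is a pair of identities for a fixed-effects logit whose index contains an unknown function of the missing outcome. One is a moment condition free of the fixed effect. The other is an observable weight that undoes selection in one period by borrowing a second period.

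The second contribution is nonparametric identification of the selection function. A linear rank condition is sufficient, and it is necessary when the latent distribution is rich. We prove that it delivers identification under moving-average and autoregressive errors, for every distribution of the fixed effects. Serial correlation thus does the work of an excluded variable.

The third contribution is the main result, Theorem 3. With moving-average errors of order between 1 and $q$, a panel of $3q+6$ periods identifies the overall ATT and both marginal potential outcome distributions of the treated. This includes treated units that are never observed. Outcome-dependent selection is essential: the conclusion can fail when selection depends on the fixed effect alone. Theorem 4 shows that the logit is needed only in the early waves if effects are functions of the fixed effects. Later selection can then take an unknown form that includes permanent attrition.

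Finally, we drop the outcome model and derive a weighted ATT in closed form, together with exponentially narrow bounds on the overall ATT.

Our assumptions and those of RNBZ are not nested. They leave the form of selection open but restrict its relation to treatment. We restrict its form and leave that relation open.

This paper relates to three literatures. The first studies DiD with missing outcomes. Viviens (2025) bounds effects for always-observed units. Point identification has required an auxiliary instrument (Shin, 2024), an external shadow variable (Li and Mu, 2026), changes-in-changes restrictions within response groups (Ghanem et al., 2024), or missingness that is ignorable given latent factors (Park et al., 2026).

The second studies selection models in the tradition of Heckman (1979). In panels, Heckman and MaCurdy (1980) assume normality and Wooldridge (1995) models the individual effects. Kyriazidou (1997) leaves those effects unrestricted, but needs an excluded regressor and obtains a rate slower than $\sqrt n$. Without an excluded regressor, Honoré and Hu (2020) obtain bounds in a cross-section. Sasaki (2015) allows nonparametric heterogeneity, with attrition driven by outcomes already observed.

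The third studies nonignorable nonresponse. The closest work is Li, Miao, Shpitser and Tchetgen Tchetgen (2023), who build on d'Haultfœuille (2010) and use the other outcomes as shadow variables. They assume completeness and have no latent effect in the response equation. An effect correlated with outcomes invalidates their conditional independence assumption. Conversely, Skinner and D'Arrigo (2011) allow a cluster effect but no dependence on the missing outcome.

Our identities descend from the conditional logit of Rasch (1960) and Chamberlain (1980). With observed regressors, versions of them appear in Kitazawa (2022), Honoré and Weidner (2020) and Dano (2023). Our weight is a rescaling of one of Dano's transition functions. What is new is a form that uses the regressor only when it is observed, and the identification theory that follows. We also use an argument of Kotlarski (1967), and we treat repeated outcomes as measurements of a latent variable in the spirit of Hu and Schennach (2008).

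Section 2 presents the model and Section 3 the identities. Sections 4 and 5 identify the selection function and the overall ATT. Section 6 removes the outcome model, Section 7 treats estimation, and Section 8 concludes. Proofs are in the Appendix.

## 2 Model Framework

There are $T$ periods. A unit is first treated in period $G\ge2$, and $G=\infty$ denotes a never-treated cohort. Every cohort has positive probability, and $E_g$ denotes expectation given $G=g$.

Let $Y_t^*(0)$ be the untreated latent outcome and $Y_t^*$ the realized latent outcome. Both are integrable, and they coincide for $t<G$. With $S_t$ the selection indicator, the researcher observes $G$ and
$$O_t=(S_t,Y_t),\qquad Y_t=S_tY_t^*,\qquad t=1,\dots,T.$$
The target is the overall ATT of cohort $g$,
$$\tau(g,t)=E_g[Y_t^*-Y_t^*(0)],\qquad t\ge g.$$

Let $\eta$ be a real-valued fixed effect. Let $\mathcal F$ be generated by $G$, $\eta$, the latent outcomes, and the variables that determine those outcomes below.

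**Assumption 1 (Selection on the outcome and a fixed effect).** Given $\mathcal F$, the indicators $S_1,\dots,S_T$ are independent, and
$$\operatorname{logit}P(S_t=1\mid\mathcal F)=\eta+u_t(Y_t^*,G)$$
for unknown bounded functions $u_t$.

The joint distribution of $\eta$, $G$ and the outcomes is unrestricted. Outcomes from other periods do not enter the index directly, but they may be arbitrarily correlated with $\eta$. Treatment changes $Y_t^*$, so it can draw some units into the sample and push others out.

**Assumption 2 (Stable shape).** $u_t(y,g)=c_t(g)+u(y)$ with $u$ continuous. We normalize $u(0)=0$ and $c_1(g)=0$.

The intercepts $c_t(g)$ absorb time effects and direct effects of treatment on selection. The function $u$ need not be monotone.

**Assumption 3 (Two-way fixed effects).** For a known $q\ge1$, we have $T\ge3q+6$, $G\ge 3q+4$, and
$$Y_t^*(0)=\alpha+\lambda_t+\sum_{k=0}^{p}\theta_ke_{t-k},\qquad \lambda_1=0,\quad\theta_0=1,\quad\theta_p\ne0,$$
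for an unknown $p\in\{1,\dots,q\}$. Moreover:

(a) The $e_j$ are mutually independent, have mean zero, and are independent of $(\alpha,\eta,G)$. Each has a positive density and a characteristic function without zeros.

(b) The early shocks $(e_j)_{j\le2q+3}$ are independent of $(\alpha,\eta,G,Y^*_{3q+4},\dots,Y_T^*)$.

The shock distributions are unknown and may change over time. Normal, Laplace, logistic and integrable Student shocks all qualify. Part (b) is the only restriction on treated outcomes. Effects may depend in any way on both fixed effects, the cohort, the date and later shocks. Assumption 3 is not used in Theorems 1 and 5.

A parameter is *identified* if it agrees across any two structures that satisfy the stated assumptions and generate the same observed distribution. Within a cohort, write
$$z=e^\eta,\qquad v_t(y)=e^{-u_t(y,g)},\qquad V_t=v_t(Y_t^*),\qquad \pi_t=\frac{z}{z+V_t},$$
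$$\omega_t=\pi_tV_t=z(1-\pi_t).$$
Thus $\pi_t$ is the selection probability, and $\omega_t$ is positive and bounded. Rescaling $z$ and all the $v_t$ by one constant leaves the model unchanged.

## 3 Can the fixed effect be differenced out?

The conditional logit compares a unit's regressor in a period with $S_t=1$ to its regressor in a period with $S_r=0$. Here the second value is always missing. The following statistics avoid it. For $t\neq r$ and bounded functions $\tilde v=(\tilde v_1,\dots,\tilde v_T)$, define
$$M_{tr}(\tilde v)=S_t(1-S_r)\tilde v_t(Y_t)-S_r(1-S_t)\tilde v_r(Y_r),$$
$$W_{t|r}=S_t\{S_rV_r+(1-S_r)V_t\},\qquad W_{r|r}=S_rV_r .$$
Each outcome enters only when it is observed.

**Lemma 1 (Elimination of the fixed effect).** *Under Assumption 1, with $h_t=\tilde v_t/v_t$:*

*(a) $E[M_{tr}(\tilde v)\mid\mathcal F]=z(1-\pi_t)(1-\pi_r)\{h_t(Y_t^*)-h_r(Y_r^*)\}$.*

*(b) $E[W_{t|r}\,\psi(Y_t)\mid\mathcal F]=\omega_r\,\psi(Y_t^*)$ for every function $\psi$, including when $t=r$.*

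Part (b) removes selection in period $t$. The price is a weight $\omega_r$ that depends only on $\eta$ and the outcome in the *anchor* period $r$. Part (a) and conditional independence show that $\tilde v=v$ solves
$$E_g\big[M_{tr}(\tilde v)\,\big|\,(O_j)_{j\ne t,r}\big]=0\qquad\text{for all }t\ne r. \tag{1}$$
This system is linear in $\tilde v$ and involves only the observed distribution.

**Remark 1.** As in Chamberlain (2010), only the logit admits such a two-period moment. Suppose the selection probability is $F(\eta+Y_t^*)$ for a continuous, strictly increasing distribution function $F$, and let $Q=F/(1-F)$. A statistic of two periods, with value $\psi_{ss'}$ on pattern $(s,s')$, has conditional mean zero for all $(y,y',\eta)$ only if
$$\psi_{00}+\psi_{10}(y)Q(\eta+y)+\psi_{01}(y')Q(\eta+y')+\psi_{11}(y,y')Q(\eta+y)Q(\eta+y')=0 .$$
Sending $\eta$ to $-\infty$ and then to $+\infty$ gives $\psi_{00}=\psi_{11}=0$. Unless the statistic vanishes, $Q(\eta+y)/Q(\eta+y')$ is then free of $\eta$. Hence $\log Q$ is affine.

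## 4 Identification of the Selection Function

### 4.1 A Rank Condition

Call a cohort *rich* if two conditions hold for some probability measure $\mu$ on $\mathbb R$. First, $Y^*=(Y_1^*,\dots,Y^*_T)$ has a bounded density with respect to $\mu^{\otimes T}$. Second, $(Y^*,z)$ has a density with respect to $\mu^{\otimes T}\otimes\text{Lebesgue}$ that is bounded away from zero on $\mathbb R^T\times I$, for some nondegenerate compact interval $I\subset(0,\infty)$.

**Theorem 1 (Rank condition).** *Maintain only Assumption 1, and fix a cohort.*

*(a) If every bounded solution of (1) is almost surely a multiple of $v$, then $v$ is identified up to scale.*

*(b) If the cohort is rich, this condition is also necessary. For every bounded solution $\tilde v$ and all small $\delta$, some structure with selection functions $v+\delta\tilde v$ generates the same data.*

In rich cohorts, therefore, (1) contains all the local information about $v$.

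**Remark 2.** For outcomes with $K<\infty$ values, four periods suffice generically. Fix $v$ and the law of $\eta$ given $Y^*$. The equations in (1) in which both remaining periods are observed have a coefficient matrix that is linear in the probability vector of $Y^*$. Suppose that vector is positive exactly on $\{y_1=y_2,\ y_3=y_4\}$. Then the pairs $(1,3)$, $(2,3)$ and $(2,4)$ force all the $h_t$ to equal one constant. So some minor of order $4K-1$ is a nonzero homogeneous polynomial, and the rank condition holds for almost every probability vector.

### 4.2 Identification from Serial Correlation

The next result replaces the rank condition by assumptions on the outcome process alone.

**Theorem 2 (Identification of $u$).** *Suppose Assumption 1 holds, together with one of the following:*

*(a) Assumption 3.*

*(b) $T\ge8$ and, in the never-treated cohort, $Y_j^*=\rho Y_{j-1}^*+\alpha+\lambda_j+e_j$ for $j=5,\dots,8$, with $\rho\ne0$. The $e_j$ are independent of each other and of $(\alpha,\eta,Y_1^*,\dots,Y_4^*)$. Each has a positive density and a characteristic function without zeros.*

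*Then there is a period $r$ such that $\tilde v_r/v_r$ is constant Lebesgue-almost everywhere, for every bounded solution of (1) in the never-treated cohort. If Assumption 2 also holds, then $u$ and all the $c_t(g)$ are identified, even against structures with arbitrary outcome processes.*

The natural instruments in (1) are neighboring outcomes, but these are themselves selected on $\eta$. The proof first removes their selection with Lemma 1(b). They then become noisy measurements that can be deconvolved.

Some dependence over time is necessary. Suppose outcomes are independent over time and $\eta$ is constant. Let $f_t$ be the observed subdensity in period $t$. For any bounded $\tilde u$, the latent density $f_t(1+k_te^{-\tilde u})$, with $k_t$ chosen to give total mass one, fits the data.

## 5 Identification of the Overall ATT

### 5.1 Point Identification

**Theorem 3 (Overall ATT).** *Suppose Assumptions 1–3 hold.*

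*(a) If $u$ is not constant, the joint distribution of $(\alpha,\eta,Y_t^*)$ is identified in every cohort, for every $t\ge3q+4$. Consequently,*
$$\tau(g,t)=E_g[Y_t^*-\alpha]-E_\infty[Y_t^*-\alpha]$$
*is identified. So are the distributions of $Y_t^*$ and $Y_t^*(0)$ in each treated cohort.*

*(b) For every admissible $q$ and $T$, there are two structures with constant $u$ that generate the same data and have different ATTs.*

With MA(1) errors, nine periods suffice, six of them before treatment. By Theorem 2, the data reveal whether $u$ is constant. The fixed effects may have any support, and every selection probability may lie far below one.

The role of $u$ is as follows. If selection depends only on $\eta$, then $T$ binary indicators reveal only finitely many moments involving $\eta$. If it also depends on the outcome, transitory shocks move the unit continuously along its response curve. An observed pre-treatment outcome then measures $z$ through the kernel $z/(z+v)$, over a whole interval of values of $v$. That kernel is injective, so we recover the joint law of $\eta$ and the later data.

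### 5.2 Unrestricted Selection after Treatment

Once the fixed effects have been measured, later waves need not follow a logit.

**Theorem 4 (Unknown later selection).** *Let $t_0\ge4q+6$. Suppose Assumptions 1 and 2 hold for periods $t<t_0$, with $u$ not constant. Suppose Assumption 3 holds and $Y_t^*-Y_t^*(0)$ is a function of $(\alpha,\eta,G)$ for each $t$.*

*For $t\ge t_0$, let $P(S_t=1\mid\mathcal F,S_1,\dots,S_{t-1})$ be an unknown function of*
$$(Y_t^*,\alpha,\eta,G,S_{t_0},\dots,S_{t-1}).$$
*Write $\pi_t(y,\alpha,\eta,G)$ for its value when no wave since $t_0$ has been missed, and assume $\inf_y\pi_t(y,\alpha,\eta,G)>0$ almost surely. Then the conclusions of Theorem 3(a) hold.*

This covers permanent attrition. It also lets treatment change the form of selection differently for different units.

## 6 Identification without an Outcome Model

Suppose $v$ is identified up to scale in cohorts $g$ and $\infty$, for instance by Theorem 1 or 2. The estimands below do not depend on that scale. For periods $r,s<g\le t$, define
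$$\Delta_g=\frac{E_g[W_{t|r}Y_t-W_{s|r}Y_s]}{E_g[W_{r|r}]},$$
and define $\Delta_\infty$ in the same way. With $\bar v_j=\sup_yv_j(y)$, also let
$$H_t=\sum_{j\ne t}\frac{1-S_j}{\bar v_j}\prod_{i<j,\ i\ne t}\Big(1-\frac{S_iV_i}{\bar v_i}\Big),\qquad \Omega_t=S_t(1+V_tH_t).$$
Put $\delta_t=1-E_g[\Omega_t]$. Let $\kappa$ be the minimum of $\inf v_j/\sup v_j$ over periods and the two cohorts.

**Theorem 5 (Weighted ATT and bounds).** *Suppose Assumption 1 holds.*

*(a) If $E[Y_t^*(0)-Y_s^*(0)\mid\eta,Y_r^*,G]$ equals one constant on $\{G=g\}\cup\{G=\infty\}$, then*
$$\Delta_g-\Delta_\infty=\frac{E_g[\omega_r\{Y_t^*-Y_t^*(0)\}]}{E_g[\omega_r]} .$$

*(b) If latent outcomes lie in $[y_L,y_U]$, then in either cohort and in every period,*
$$E_g[Y_t^*]\in E_g[\Omega_tY_t]+\delta_t[y_L,y_U],\qquad 0\le\delta_t\le E_g\prod_{j=1}^T(1-\kappa\pi_j).$$
*Suppose also that $E_g[Y_t^*(0)-Y^*_{g-1}(0)]=E_\infty[Y_t^*(0)-Y^*_{g-1}(0)]$ and all $\pi_j\ge\underline\pi$. Then $\tau(g,t)$ lies in an identified interval of length at most*
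$$4(y_U-y_L)(1-\kappa\underline\pi)^T .$$

*(c) The exponential order cannot be improved. For every $T\ge2$, two structures satisfying (b), with outcomes in $[0,1]$, $\kappa=1$ and $\underline\pi=1/3$, generate the same data and have ATTs at least $8^{-T}$ apart.*

In part (a), every treated unit receives positive weight. The estimand equals the overall ATT when effects are homogeneous. The trend condition holds under Assumption 3 when $r<s-q$. It also holds for errors independent of the fixed effects and cohort in two further cases: a random walk with $r\le s$, and a stationary Gaussian process with $r$ midway between $s$ and $t$.

Once $v$ is known, part (b) needs only ordinary parallel trends. Exponential contraction of bounds is familiar from nonlinear panels with observed regressors (Chernozhukov et al., 2013). Here it holds with a missing regressor and an arbitrary outcome process.

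## 7 Estimation and Inference

Suppose $u=\beta'b$, where $b$ is a known vector of bounded, continuous, linearly independent functions with $b(0)=0$. Let $\vartheta$ collect $\beta$ and the free intercepts. Enumerate the moment functions
$$M_{tr}(v(\vartheta))\,\mathbb 1\{G=g\}\,\mathbb 1\{(O_j)_{j\ne t,r}\in B\},$$
where $B$ ranges over rectangles with rational or infinite endpoints. Let $\hat\vartheta$ minimize the squared norm of the first $L$ sample moments over a compact set with the true value in its interior.

**Proposition 1.** *Suppose sampling is i.i.d., Assumptions 1 and 2 and condition (a) or (b) of Theorem 2 hold, and $E[Y_t^2]<\infty$ for all $t$. For every sufficiently large fixed $L$, the estimator $\hat\vartheta$ and the plug-in estimator of $\Delta_g-\Delta_\infty$ are $\sqrt n$-consistent and jointly asymptotically normal.*

No distribution is specified for the outcomes or the fixed effects, and no bandwidth is needed. Theorems 3 and 4, by contrast, are identification results. They involve deconvolution and analytic continuation, and we claim no rate of convergence for them.

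## 8 Conclusion

When selection depends on both the missing outcome and a fixed effect, a panel of fixed length can point identify the overall ATT without an instrument. Serial correlation identifies how selection responds to the outcome. That response in turn reveals the distribution of the fixed effect. Without an outcome model, the same identities give a weighted ATT and exponentially narrow bounds.

The argument needs logistic, conditionally independent selection in the early waves. Whether state dependence can be allowed in those waves, and how fast the overall ATT can be estimated, remain open.

## Appendix: Proofs of Results

### A.1 Deconvolution

**Lemma A.** *Let $N$ be a random vector in $\mathbb R^d$ whose characteristic function has no zeros.*

*(i) Let $\Gamma$ be bounded and let $N$ be independent of $(\Gamma,Z)$. If $E[\Gamma e^{i\xi'(Z+N)}]=0$ for all $\xi$, then $E[\Gamma\mid Z]=0$.*

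*(ii) If $b$ is bounded and $E\,b(x+N)=0$ for almost every $x\in\mathbb R^d$, then $b=0$ almost everywhere.*

*Proof.* For (i), divide by $Ee^{i\xi'N}$ and use uniqueness of Fourier transforms.

For (ii), let $k$ be the density of $N$ plus an independent standard normal vector. Then $\int b(x+y)k(y)\,dy=0$ for all $x$. Wiener's theorem states that the translates of an integrable function with nowhere vanishing Fourier transform span a dense subspace of $L^1(\mathbb R^d)$ (Rudin, 1991, Chapter 9). Hence $b=0$ almost everywhere. ∎

Every affine function of the shocks $e_j$ qualifies as $N$, because its characteristic function is a product of nonzero factors.

### A.2 Proof of Lemma 1

We have $E[S_t\tilde v_t(Y_t)\mid\mathcal F]=\pi_tV_th_t(Y^*_t)=z(1-\pi_t)h_t(Y^*_t)$. Conditional independence then gives (a), and the same calculation gives (b) for $t=r$. For $t\ne r$,
$$E[W_{t|r}\mid\mathcal F]=\pi_t\{z(1-\pi_r)+(1-\pi_r)V_t\}=(1-\pi_r)\,\pi_t(z+V_t)=\omega_r .$$
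Finally, $Y_t=Y_t^*$ whenever $W_{t|r}\ne0$. ∎

### A.3 Proof of Theorem 1

The selection functions of any observationally equivalent structure solve (1). This proves (a).

For (b), let $f(y,z)$ be the density of $(Y^*,z)$, and set
$$\nu=f\prod_t(1-\pi_t),\qquad m_k(y)=\int z^k\nu(y,z)\,dz,\qquad 0\le k\le T.$$
Each $m_k$ is bounded, because $z(1-\pi_t)\le V_t$ and the density of $Y^*$ is bounded. For a set of periods $s$, let $(\cdot)_s$ denote integration against $\mu$ over the coordinates outside $s$. The subdensity of the data when exactly the periods in $s$ are observed is
$$(m_{|s|})_s\Big/\prod_{t\in s}v_t. \tag{2}$$

Let $h=\tilde v/v$. Evaluate (1) on the event that the observed periods other than $t$ and $r$ form a set $a$ of size $k-1$. By (2),
$$(m_kh_t)_a=(m_kh_r)_a. \tag{3}$$

Fix $k$. For $|s|=k$, define
$$d_s=\Big\{\prod_{t\in s}(1+\delta h_t)-1\Big\}(m_k)_s ,$$
which is uniformly $O(\delta)$. By (3), $d_{a\cup\{t\}}$ and $d_{a\cup\{r\}}$ have the same marginal on $a$. Any two $k$-sets containing a given set $a'$ are joined by single swaps that retain $a'$. So $d_{a'}:=(d_s)_{a'}$ does not depend on the $k$-set $s\supseteq a'$. Put
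$$D_k=\sum_{|a|\le k}\ \sum_{a'\subseteq a}(-1)^{|a|-|a'|}d_{a'} .$$
The inner sum integrates to zero over any coordinate in $a$. Möbius inversion therefore gives $(D_k)_s=d_s$ for $|s|=k$. Also, $D_k=O(\delta)$ uniformly.

Choose bounded functions $\zeta_0,\dots,\zeta_T$ supported on $I$ with $\int z^j\zeta_k(z)\,dz=\mathbb 1\{j=k\}$ for $0\le j\le T$. Set
$$\nu'=\nu+\sum_kD_k(y)\zeta_k(z).$$
By richness, $\nu'\ge0$ for small $\delta$. Let $v'=v(1+\delta h)$, with selection probabilities $\pi'_t$, and let $f'=\nu'/\prod_t(1-\pi_t')$.

The $k$th moment of $\nu'$ in $z$ is $m_k+D_k$. Thus the numerator and denominator of (2) are both multiplied by $\prod_{t\in s}(1+\delta h_t)$, and all observed subdensities are unchanged. Their total mass is one, so $f'$ is a probability density. ∎

### A.4 Proof of Theorem 2

Work in the never-treated cohort. Let $\tilde v$ be a bounded solution of (1), and put $h=\tilde v/v$. Take six or more distinct periods $1,2,3,j_1,j_2,j_3,t,r$, all eight different, and use the bounded instrument $\prod_{k=1}^3W_{j_k|k}\,e^{i\xi_kY_{j_k}}$ in (1). Lemma 1 and conditional independence give
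$$E\big[\Gamma\exp\{i(\xi_1Y^*_{j_1}+\xi_2Y^*_{j_2}+\xi_3Y^*_{j_3})\}\big]=0\quad\text{for all }\xi, \tag{4}$$
where
$$\Gamma=\omega_1\omega_2\omega_3\,z(1-\pi_t)(1-\pi_r)\{h_t(Y_t^*)-h_r(Y_r^*)\}$$
is bounded.

*Case (a).* Take $t=2p+4$, $r=2p+5$ and $(j_1,j_2,j_3)=(p+4,\,3p+5,\,3p+6)$. Then $\Gamma$ depends only on $\alpha$, $\eta$, $(e_j)_{j\le3}$ and $e_{p+4},\dots,e_{2p+5}$. Moreover,
$$(Y^*_{j_1},Y^*_{j_2},Y^*_{j_3})=(\alpha+e_{p+4},\ \alpha+\theta_pe_{2p+5},\ \alpha)+N,$$
where $N$ is affine in $e_4,\dots,e_{p+3}$ and $e_{2p+6},\dots,e_{3p+6}$. By (4) and Lemma A(i),
$$E[\Gamma\mid\alpha,e_{p+4},e_{2p+5}]=0. \tag{5}$$
Define the bounded, strictly positive function
$$K_a(y,y')=E\Big[\omega_1\omega_2\omega_3\,z\,\frac{v_t(y)}{z+v_t(y)}\,\frac{v_r(y')}{z+v_r(y')}\ \Big|\ \alpha=a\Big],$$
and let $b_a(y,y')=K_a(y,y')\{h_t(y)-h_r(y')\}$. We have
$$(Y_t^*,Y_r^*)=(\alpha+\theta_pe_{p+4},\ \alpha+e_{2p+5})+N',$$
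with $N'$ affine in $e_{p+5},\dots,e_{2p+4}$. The shocks in this display are independent of $\alpha$, $\eta$ and $(e_j)_{j\le3}$.

The pair $(\theta_pe_{p+4},e_{2p+5})$ has a positive density on $\mathbb R^2$. So for almost every value $a$ of $\alpha$, (5) says that $E\,b_a(x+N')=0$ for almost every $x\in\mathbb R^2$. Lemma A(ii) gives $b_a=0$ almost everywhere. Hence $h_t(y)=h_r(y')$ for almost every $(y,y')$, and $h_r$ is constant almost everywhere.

*Case (b).* Take $t=4$, $r=6$ and $(j_1,j_2,j_3)=(5,7,8)$. The vector $(Y_5^*,Y_7^*,Y_8^*)$ is an affine image of $(Y_5^*,Y_6^*,\alpha)$ with determinant $\rho\neq0$, plus a linear function of $(e_7,e_8)$. Lemma A(i) gives $E[\Gamma\mid Y_5^*,Y_6^*,\alpha]=0$.

Let $\Gamma(y)$ denote $\Gamma$ with $Y_6^*$ replaced by $y$. Given $(Y_5^*,\alpha)$, the outcome $Y_6^*$ has a positive density and is independent of $(\eta,Y_1^*,\dots,Y_4^*)$. Hence $E[\Gamma(y)\mid Y_5^*,\alpha]=0$ for almost every $y$.

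Applying Lemma A(i) with noise $(e_5,0)$ yields $E[\Gamma(y)\mid Y_4^*,\alpha]=0$. This conditional expectation is a positive multiple of $h_4(Y_4^*)-h_6(y)$. So $h_6$ is constant almost everywhere.

*Identification.* Let a second structure satisfy Assumptions 1 and 2 and generate the same data. Its selection functions solve (1), so $u-\tilde u$ is constant almost everywhere. Continuity and the normalization give $\tilde u=u$.

In any cohort, $h_t$ is then the constant $e^{c_t(g)-\tilde c_t(g)}$, and $h_1=1$. By Lemma 1(a),
$$0=E_g[M_{t1}(\tilde v)]=(h_t-1)E_g[z(1-\pi_t)(1-\pi_1)].$$
Hence $\tilde c_t(g)=c_t(g)$. ∎

### A.5 Proof of Theorem 3

*Part (a).* Consider two observationally equivalent structures, marking the second with tildes. By Theorem 2 they share $v$, and hence all the weights $W_{t|r}$.

Let $(j_1,j_2,j_3)=(1,\,q+2,\,2q+3)$ and $U_k=Y^*_{j_k}-\alpha$. The $U_k$ involve disjoint sets of shocks dated no later than $2q+3$. In either structure they are therefore mutually independent, and jointly independent of $(\alpha,\eta,G,Y^*_{3q+4},\dots,Y^*_T)$. Let $\chi_k$ be the characteristic function of $U_k$.

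*Step 1: the error distributions.* For $\xi_1+\xi_2+\xi_3=0$, Lemma 1(b) gives
$$E_\infty\Big[\prod_{k=1}^3W_{j_k|3q+3+k}\,e^{i\xi_kY_{j_k}}\Big]=E_\infty[\omega_{3q+4}\omega_{3q+5}\omega_{3q+6}]\prod_{k=1}^3\chi_k(\xi_k).$$
The positive constant is the value of the left side at $\xi=0$. So the ratios $R_k=\tilde\chi_k/\chi_k$ satisfy $R_1(x)R_2(y)R_3(-x-y)=1$.

Setting $x$ or $y$ to zero shows that $R_3(-x)=1/R_1(x)$ and $R_2=R_1$. Thus $R_1(x+y)=R_1(x)R_1(y)$, and continuity gives $R_1(x)=e^{cx}$. Since $U_1$ has mean zero in both structures, $c=0$. The laws of $U_1,U_2,U_3$ therefore agree.

*Step 2: the fixed effects.* Fix a cohort $g$ and a bounded real function $X$ of $(O_{3q+4},\dots,O_T)$. Define the finite signed measure
$$\sigma(B)=E_g[X\,\mathbb 1\{(\alpha,z)\in B\}].$$
Let $f$ be a positive, finite version of the density of $U_3$, and let
$$w(a,z)=E\Big[\frac{z\,v_1(a+U_1)}{z+v_1(a+U_1)}\Big].$$
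The function $w$ is positive and bounded. By Step 1, $f$, $w$ and $\chi_2$ are common to the two structures. For every bounded $\psi$, Lemma 1(b) and independence give
$$E_g\big[W_{j_2|1}e^{i\xi Y_{j_2}}\,S_{j_3}\psi(Y_{j_3})\,X\big]=\chi_2(\xi)\iint e^{i\xi a}\,\psi(y)\,f(y-a)\,\frac{z\,w(a,z)}{z+v_{j_3}(y)}\,dy\,\sigma(da,dz).$$

The left side is observed, and $\chi_2$ has no zeros. Put $\Sigma=w\cdot(\sigma-\tilde\sigma)$. By Fourier uniqueness, the finite signed measure
$$f(y-a)\,dy\int_{z>0}\frac{z}{z+v_{j_3}(y)}\,\Sigma(da,dz)$$
in $(a,y)$ is zero. Since $f>0$, we may divide by $f(y-a)$. For every Borel set $B\subset\mathbb R$, we obtain
$$\int\frac{z}{z+v_{j_3}(y)}\,\Sigma(B,dz)=0$$
for almost every $y$, and then for every $y$ by continuity.

Because $u$ is continuous and not constant, the range of $v_{j_3}$ contains an open interval. Differentiating with respect to $v$ at a point $v_0>0$ of that interval gives
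$$\int (z+v_0)^{-k}\,\frac{z}{z+v_0}\,\Sigma(B,dz)=0,\qquad k=0,1,2,\dots$$
The map $z\mapsto1/(z+v_0)$ is one-to-one and bounded. A finite signed measure on a bounded interval is determined by its moments, so $\Sigma(B,\cdot)=0$.

Thus $\sigma=\tilde\sigma$ for every $X$. The joint law of $(\alpha,\eta,O_{3q+4},\dots,O_T)$ is identified in each cohort.

*Step 3: the latent outcomes.* For $t\ge3q+4$ and nonnegative $\psi$,
$$E_g[\psi(\alpha,\eta,Y_t^*)]=E_g\big[S_t\{1+v_t(Y_t)/z\}\,\psi(\alpha,\eta,Y_t)\big].$$
The right side is identified by Step 2.

Finally, $Y_t^*(0)-\alpha$ is independent of $(\alpha,G)$. Its law is that of $Y_t^*-\alpha$ in the never-treated cohort. This gives the counterfactual distribution and the formula for $\tau(g,t)$.

*Part (b).* Let $G\in\{T,\infty\}$ and $u_t\equiv0$. Take untreated outcomes satisfying Assumption 3 and independent of $(\eta,G)$. In both cohorts, let the selection probability be $\pi=(T+J)/(3T)$, where
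$$P(J=i)\ \propto\ \binom Ti\frac1{T+i},\qquad i=0,\dots,T .$$
The treatment effect is $\mathbb 1\{J\text{ even}\}$ in one structure and $\mathbb 1\{J\text{ odd}\}$ in the other.

The effect matters only on patterns with $S_T=1$. For such a pattern with $k\ge1$ observed periods, the probabilities of that pattern together with a unit effect differ by a multiple of
$$\sum_{i=0}^T(-1)^i\binom Ti\pi_i^{k-1}(1-\pi_i)^{T-k},\qquad \pi_i=\frac{T+i}{3T}.$$
This is a $T$th difference of a polynomial of degree $T-1$, so it is zero. The observed distributions therefore agree.

The ATTs differ by
$$\frac{\sum_i(-1)^i\binom Ti/(T+i)}{\sum_i\binom Ti/(T+i)}\ \ge\ \frac{\int_0^1x^{T-1}(1-x)^T\,dx}{2^T/T}=\frac{1}{2^T\binom{2T}{T}}\ \ge\ 8^{-T}. \tag{6}$$
∎

### A.6 Proof of Theorem 4

Theorem 2 and Step 1 above use the logit only before $t_0$. Step 2 also applies, because $E[X\mid\mathcal F,S_1,\dots,S_{2q+3}]$ is still a function of $(\alpha,\eta,G,Y^*_{3q+4},\dots,Y^*_T)$. So two observationally equivalent structures share the law of $(A,O_{3q+4},\dots,O_T)$, where $A=(\alpha,\eta,G)$. They also share $\pi_t$ for $t<t_0$.

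Let
$$L_t=\prod_{j=3q+4}^t\frac{S_j}{\pi_j(Y_j,A)}.$$
It is bounded given $A$, and $E[L_t\mid\mathcal F]=1$. Suppose the $\pi_j$ agree for $j<t$, where $t\ge t_0$. Let $p$ be the moving-average order of the first structure, so that $t-p\ge3q+4$. The second structure implies
$$E\Big[L_{t-1}\Big\{\frac{S_t}{\tilde\pi_t(Y_t,A)}-1\Big\}e^{i\xi Y_{t-p}}\ \Big|\ A\Big]=0\quad\text{for all }\xi.$$
This statement concerns the shared law, so it also holds in the first structure. There it reads
$$E\big[b(Y_t^*)e^{i\xi Y^*_{t-p}}\mid A\big]=0,\qquad b=\frac{\pi_t(\cdot,A)}{\tilde\pi_t(\cdot,A)}-1,$$
and $b$ is bounded given $A$.

Given $A$, the outcome $Y^*_{t-p}$ is $e_{t-p}$ plus an affine function of earlier shocks. The outcome $Y_t^*$ is $\theta_pe_{t-p}$ plus an affine function of later shocks. Lemma A(i) gives $E[b(Y_t^*)\mid A,e_{t-p}]=0$, and Lemma A(ii) gives $b=0$ almost everywhere.

By induction, all the $\pi_t$ agree. The identity $E[\psi(A,Y_t^*)]=E[L_t\psi(A,Y_t)]$ now replaces the first display of Step 3. ∎

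### A.7 Proof of Theorem 5

(a) Lemma 1(b) gives $\Delta_g=E_g[\omega_r(Y_t^*-Y_s^*)]/E_g[\omega_r]$. The weight $\omega_r$ is a function of $(\eta,Y_r^*,G)$. So the untreated trend contributes the same constant to $\Delta_g$ and to $\Delta_\infty$.

(b) Let $b_j=\omega_j/\bar v_j$, which lies in $[\kappa\pi_j,1]$. Given $\mathcal F$, the variable $S_jV_j/\bar v_j$ has mean $b_j$, and $(1-S_j)/\bar v_j$ has mean $b_j/z$. The sum defining $H_t$ therefore telescopes:
$$E[H_t\mid\mathcal F]=\frac1z\sum_{j\ne t}b_j\prod_{i<j,\ i\ne t}(1-b_i)=\frac1z\Big\{1-\prod_{j\ne t}(1-b_j)\Big\}.$$
Since $H_t$ does not involve period $t$,
$$E[\Omega_t\mid\mathcal F]=1-R,\qquad R=(1-\pi_t)\prod_{j\ne t}(1-b_j).$$
It follows that $\delta_t=E_g[R]$ and $E_g[Y_t^*]=E_g[\Omega_tY_t]+E_g[RY_t^*]$, with $0\le R\le\prod_j(1-\kappa\pi_j)$. This proves the first claim. Under parallel trends,
$$\tau(g,t)=E_g[Y_t^*]-E_g[Y_{g-1}^*]-E_\infty[Y_t^*]+E_\infty[Y_{g-1}^*],$$
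and the four intervals add.

(c) Use the construction leading to (6), with $Y_t^*(0)\equiv0$. ∎

### A.8 Proof of Proposition 1

The enumerated moments are jointly equivalent to (1). By Theorem 2, their only common zero is the true $\vartheta$.

Suppose all their derivatives vanish at the truth in a direction $(\dot\beta,\dot c)$. Then $\tilde v_t=v_t\,\{\dot c_t(g)+\dot\beta'b\}$ is a bounded solution of (1). Theorem 2 makes $\dot\beta'b$ constant, so $\dot\beta=0$. The moments $E_g[M_{t1}]$ then give $\dot c=0$.

Hence finitely many moments have a Jacobian of full column rank, and these have no other zero in some open neighborhood of the truth. Every point outside that neighborhood violates some moment, as do all points near it. By compactness, finitely many moments exclude all such points.

For large $L$, the first $L$ moments thus have a unique zero and a Jacobian of full column rank. They are smooth in $\vartheta$, with bounded derivatives. GMM with these properties, a compact parameter set and an interior true value is consistent and asymptotically linear (Newey and McFadden, 1994, Theorems 2.6 and 3.4).

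The plug-in estimator is a smooth function of square-integrable sample means evaluated at $\hat\vartheta$, and its population denominators are positive. The delta method completes the proof. ∎

## References

Chamberlain, G. (1980). Analysis of covariance with qualitative data. *Review of Economic Studies* 47.

Chamberlain, G. (2010). Binary response models for panel data: Identification and information. *Econometrica* 78.

Chernozhukov, V., I. Fernández-Val, J. Hahn and W. Newey (2013). Average and quantile effects in nonseparable panel models. *Econometrica* 81.

Dano, K. (2023). Transition probabilities and moment restrictions in dynamic fixed effects logit models. arXiv:2303.00083.

d'Haultfœuille, X. (2010). A new instrumental method for dealing with endogenous selection. *Journal of Econometrics* 154.

Ghanem, D., S. Hirshleifer, D. Kédagni and K. Ortiz-Becerra (2024). Correcting attrition bias using changes-in-changes. *Journal of Econometrics* 241.

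Heckman, J. (1979). Sample selection bias as a specification error. *Econometrica* 47.

Heckman, J. and T. MaCurdy (1980). A life cycle model of female labour supply. *Review of Economic Studies* 47.

Honoré, B. and L. Hu (2020). Selection without exclusion. *Econometrica* 88.

Honoré, B. and M. Weidner (2020). Moment conditions for dynamic panel logit models with fixed effects. arXiv:2005.05942.

Hu, Y. and S. Schennach (2008). Instrumental variable treatment of nonclassical measurement error models. *Econometrica* 76.

Kitazawa, Y. (2022). Transformations and moment conditions for dynamic fixed effects logit models. *Journal of Econometrics* 229.

Kotlarski, I. (1967). On characterizing the gamma and the normal distribution. *Pacific Journal of Mathematics* 20.

Kyriazidou, E. (1997). Estimation of a panel data sample selection model. *Econometrica* 65.

Lee, D. (2009). Training, wages, and sample selection: Estimating sharp bounds on treatment effects. *Review of Economic Studies* 76.

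Li, J. and D. Mu (2026). Semiparametric difference-in-differences estimation with missing not at random data: A shadow variable approach. arXiv:2606.08474.

Li, Y., W. Miao, I. Shpitser and E. Tchetgen Tchetgen (2023). A self-censoring model for multivariate nonignorable nonmonotone missing data. *Biometrics* 79.

Newey, W. and D. McFadden (1994). Large sample estimation and hypothesis testing. *Handbook of Econometrics* 4.

Park, S., S. Yang, I. Lipkovich, W. Ye and M. Shan (2026). Proximal difference-in-differences for causal learning under confounding and outcome drift. arXiv:2611.10310.

Rasch, G. (1960). *Probabilistic Models for Some Intelligence and Attainment Tests*. Danish Institute for Educational Research.

Rathnayake, G., A. Negi, O. Bartalotti and X. Zhao (2024). Difference-in-differences with sample selection. arXiv:2411.09221.

Rudin, W. (1991). *Functional Analysis*, 2nd ed. McGraw-Hill.

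Sasaki, Y. (2015). Heterogeneity and selection in dynamic panel data. *Journal of Econometrics* 188.

Shin, S. (2024). Difference-in-differences design with outcomes missing not at random. Working paper.

Skinner, C. and J. D'Arrigo (2011). Inverse probability weighting for clustered nonresponse. *Biometrika* 98.

Viviens, J. (2025). Difference-in-differences and changes-in-changes with sample selection. Working paper.

Wooldridge, J. (1995). Selection corrections for panel data models under conditional mean independence assumptions. *Journal of Econometrics* 68.
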